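\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\CPP}{\mathbb{C}P}
\newcommand{\dpar}{\partial}
\newcommand{\dparb}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sGL}{\mathrm{GL}}
\newcommand{\sSL}{\mathrm{SL}}
\newcommand{\sSp}{\mathrm{Sp}}

\begin{document}
\begin{center}
\Large The Resolved Mini-Superambitwistor Space\\ and its M2-Brane Counterpart
\end{center}
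\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We resolve the mini-superambitwistor space into a smooth Calabi-Yau supermanifold, whose holomorphic bundles describe all solutions of three-dimensional $\CN=8$ super Yang-Mills theory, including some that the unresolved space misses. We then extend the Penrose-Ward transform to the superconformal Chern-Simons-matter theories with $\CN\geq5$, among them the ABJM and BLG models, using the Lagrangian Gra{\ss}mannian $LG(3,6)$. For both classes of theories we obtain holomorphic Chern-Simons actions.
\end{quote}

A Penrose-Ward transform trades the nonlinear equations of a gauge theory for holomorphic bundles over an auxiliary complex space \cite{Ward,Manin}. If this space is a Calabi-Yau supermanifold, it is also a candidate target for the topological B-model, whose open strings are governed by holomorphic Chern-Simons theory. Twistor string theory starts from this observation \cite{W03}, and one would like to have such a space for as many interacting theories as possible.

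In four dimensions, the space of null superlines serves this purpose for maximally supersymmetric Yang-Mills theory \cite{W78,HHLS}. Its reduction to three dimensions was sketched in \cite{PSW} and carried out by S\"amann \cite{S1,S2}. The resulting {\em mini-superambitwistor space} $\CL^{4|6}$ has fibres of jumping dimension. It is therefore not a manifold, and both the notion of a bundle and the Calabi-Yau condition had to be replaced by substitutes. Later work produced a mini-twistor action which expands the theory around its Bogomolny sector \cite{ASW}, and Chern-Simons actions on Cauchy-Riemann ambitwistor spaces are now well understood in four dimensions \cite{CR}.

Since then, a second class of three-dimensional gauge theories with more than eight supercharges has appeared. These are the superconformal Chern-Simons-matter theories with $\CN\geq5$, which are classified by Lie superalgebras \cite{GW,H1,H2,MFM} and include the M2-brane models of \cite{BLG,ABJM}. Their $\CN=6$ and $\CN=8$ superspace constraints are analysed in \cite{SW}, and a twistor string for ABJM amplitudes is proposed in \cite{ER}. Closest to our approach is Cederwall's pure spinor action \cite{Ced}, in which gauge field and matter are separate superfields. The idea of combining the two into one superconnection is known from topological twists and from Wilson loops \cite{KS}. To our knowledge, however, no Penrose-Ward transform has been given for the field equations of these theories.

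We treat both classes here. Result (A) below replaces $\CL^{4|6}$ by a smooth Calabi-Yau supermanifold carrying ordinary bundles, and we show by an example that the replacement is needed. Result (B), the main one, is a Penrose-Ward transform for the Chern-Simons-matter theory of any Lie superalgebra. Result (C) provides holomorphic Chern-Simons actions for both classes.

\medskip

Let us start with the general mechanism, which is standard \cite{Manin}. Fields are complex and holomorphic, with coefficients in a finite auxiliary Gra{\ss}mann algebra. The {\em body} of an object is what remains when all odd variables are set to zero. Let $G\subset\sGL(N_1|N_2)$ be a closed complex subgroup with Lie superalgebra $\frg=\frg_0\oplus\frg_1$, where $\frg_1=0$ for Yang-Mills theory. Whenever we write an action, $(\cdot,\cdot)$ is an even nondegenerate invariant form on $\frg$. Doublet indices take the values $0,1$, and $\eps_{01}=\eps^{01}=1$.

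Let $\frt$ be the algebra of left-invariant vector fields on a supertranslation group $\FC^{3|n}$, and let $\CU$ be the part of $\FC^{3|n}$ over a convex open set $U\subset\FC^3$. Take a compact connected complex manifold $X$ with $H^1(X,\CO)=0$ and a holomorphic subbundle $L=L_0\oplus L_1$ of $X\times\frt$ whose fibres $L_s$ are subalgebras. The coset spaces $\FC^{3|n}/\exp L_s$ form a complex supermanifold, with charts obtained by exponentiating local complements of $L$. Writing $\CZ$ for the open image of $\CU\times X$ in it, we have the double fibration
\begin{equation}\label{dbl}
\begin{array}{ccccc}
&&\CU\times X&&\\
&{}^{\nu_2}\!\swarrow&&\searrow^{\nu_1}&\\
\CZ&&&&\CU
\end{array}
\end{equation}
Since $\exp L_s$ acts unipotently on $\frt/L_s$, each volume element on $\frt/L_s$ extends to a unique invariant volume form on the coset space. The Berezinian of $\CZ$ is therefore the pull-back of
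\begin{equation}\label{ber}
K_X\otimes\det L_0\otimes(\det L_1)^{-1}~.
\end{equation}
If this line bundle is trivial, $\CZ$ is Calabi-Yau.

We call a holomorphic $G$-bundle over $\CZ$ {\em admissible} if its body is trivial on $\nu_2(\{y\}\times X)$ for all $y\in U$. The trivial bundle on $X$ is rigid, so this is an open condition at each $y$ and hides no field equation.
\begin{quote}
(W) {\em Equivalence classes of admissible bundles over $\CZ$ correspond one-to-one to gauge classes of operators $\nabla_v=v+\CA(v)$, $v\in L$, with $[\nabla_v,\nabla_{v'}\}=\nabla_{[v,v'\}}$ in each fibre. Here $\CA$ is a global holomorphic section of $L^*$ whose coefficients are $\frg$-valued superfields on $\CU$, and $\CA(v)$ has the parity of $v$.}
\end{quote}
To see this, pull an admissible bundle back along $\nu_2$. By Grauert's direct image theorem its body comes from a bundle on $U$, which is trivial by the Oka-Grauert principle. The trivialization extends order by order in the odd variables, because $H^1(U\times X,\CO)=0$. The transition functions thus split as $f_{IJ}=\psi_I^{-1}\psi_J$. As $X$ is compact, the splitting is unique up to $\psi_I\mapsto g\psi_I$ with $g$ a function on $\CU$. The $f_{IJ}$ are annihilated by $L$, so
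\begin{equation}\label{split}
\CA(v)\ :=\ \psi_I\,v(\psi_I^{-1})
\end{equation}
is independent of $I$, and it is flat by construction. Conversely, the fibres of $\nu_2$ have convex bodies. The frames which are parallel for a flat $\nabla$ therefore form a bundle over $\CZ$, and its pull-back is trivial. The two constructions are mutually inverse.

\medskip

We apply this first to Yang-Mills theory. On $\FC^{3|12}$, with coordinates $y^{\alpha\beta}=y^{\beta\alpha}$, $\theta_i^\alpha$ and $\tilde\theta^{i\alpha}$, $i=1,2,3$, put
\begin{equation}
D^i_\alpha=\frac{\dpar}{\dpar\theta_i^\alpha}+\tilde\theta^{i\beta}\dpar_{\alpha\beta}~,\quad
\tilde D_{i\alpha}=\frac{\dpar}{\dpar\tilde\theta^{i\alpha}}+\theta_i^{\beta}\dpar_{\alpha\beta}~,\quad
\dpar_{\alpha\beta}y^{\gamma\delta}=\delta^{(\gamma}_\alpha\delta^{\delta)}_\beta~.
\end{equation}
Let $X=\CPP^1\times\CPP^1$, with homogeneous coordinates $\lambda_\alpha$ and $\lambda^*_\alpha$ whose indices are raised by $\eps$. As in \cite{PSW,S2}, let $L$ be spanned by
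\begin{equation}\label{Lym}
\lambda^\alpha\lambda_*^\beta\dpar_{\alpha\beta}~,\qquad\lambda^\alpha D^i_\alpha~,\qquad\lambda_*^\alpha\tilde D_{i\alpha}~.
\end{equation}
The symmetrized product of two nonzero spinors never vanishes. Hence $L$ has constant rank, {\em even on the diagonal} $\lambda=\lambda_*$, with $L_0=\CO(-1,-1)$ and $L_1=\CO(-1,0)^{3}\oplus\CO(0,-1)^{3}$. The space $\CZ$ is a supermanifold of dimension $4|6$, and \eqref{ber} equals $\CO(-2,-2)\otimes\CO(-1,-1)\otimes\CO(3,3)=\CO$. We call it the {\em resolved mini-superambitwistor space} $\hL^{4|6}$.

To compare it with $\CL^{4|6}$, recall the incidence relations on the product $\CP^{2|3}\times\CP^{2|3}_*$ of two mini-supertwistor spaces \cite{S1},
\begin{equation}\label{inc}
\begin{aligned}
\upsilon&=(y^{\alpha\beta}-\tilde\theta^{i\alpha}\theta_i^{\beta})\lambda_\alpha\lambda_\beta~,&\eta_i&=\theta_i^\alpha\lambda_\alpha~,\\
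\upsilon_*&=(y^{\alpha\beta}+\tilde\theta^{i\alpha}\theta_i^{\beta})\lambda^*_\alpha\lambda^*_\beta~,&\eta^i_*&=\tilde\theta^{i\alpha}\lambda^*_\alpha~.
\end{aligned}
\end{equation}
The subset $\CL^{4|6}$ is obtained by imposing $\upsilon-\upsilon_*+2\eta_*^i\eta_i=0$ over the diagonal only. For $\lambda_\alpha=(1,z)$ and $\lambda^*_\alpha=(1,z_*)$, substitution of \eqref{inc} gives
\begin{equation}\label{blow}
\begin{gathered}
\upsilon-\upsilon_*+2\eta_*^i\eta_i\ =\ (z-z_*)\,\sigma~,\\
\sigma\ :=\ 2y^{01}+(z+z_*)y^{11}-\tilde\theta^{i1}\eta_i+\eta_*^i\theta_i^1~.
\end{gathered}
\end{equation}
The vector fields \eqref{Lym} annihilate the functions \eqref{inc}, and hence also $\sigma$. The bodies of $\upsilon$ and $\sigma$ are independent linear forms in $y$ for all $z,z_*$. Thus $(z,z_*,\upsilon,\sigma\,|\,\eta,\eta_*)$ is a chart of $\hL^{4|6}$, and its $\sSL(2)$-translates cover the space.

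Equation \eqref{blow} is that of an affine blow-up. Forgetting $\sigma$ maps $\hL^{4|6}$ onto $\CL^{4|6}$, isomorphically away from the diagonal. Over the diagonal, a point of the body of $\CL^{4|6}$ is a null plane, and $\sigma$ distinguishes the parallel null lines inside it. The holomorphic volume form is
\begin{equation}
\Omega\ =\ dz\,dz_*\,d\upsilon\,d\sigma\,d^3\eta\,d^3\eta_*\ =\ \frac{dz\,dz_*\,d\upsilon\,d\upsilon_*\,d^3\eta\,d^3\eta_*}{z_*-z}~.
\end{equation}

The bundle $L_0^*=\CO(1,1)$ has four sections, one more than there are spacetime directions. The additional one supplies a Higgs field $\Phi$, and the flatness conditions in (W) read
\begin{equation}\label{ymc}
\{\nabla^i_{(\alpha},\nabla^j_{\beta)}\}=0~,\quad
\{\tilde\nabla_{i(\alpha},\tilde\nabla_{j\beta)}\}=0~,\quad
\{\nabla^i_\alpha,\tilde\nabla_{j\beta}\}=2\delta^i_j(\nabla_{\alpha\beta}+\eps_{\alpha\beta}\Phi)~,
\end{equation}
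where only spinor indices are symmetrized and $\nabla_{\alpha\beta}=\dpar_{\alpha\beta}+A_{\alpha\beta}$ is symmetric. The mixed even-odd conditions follow by the Jacobi identity. Equations \eqref{ymc} are the four-dimensional $\CN=3$ constraints for fields independent of one coordinate. By \cite{HHLS}, gauge classes of solutions of these constraints correspond bijectively to gauge classes of solutions of the maximally supersymmetric field equations. The bijection is given by a recursion in the odd coordinates which commutes with translations, so it survives the reduction. We have shown:
\begin{quote}
(A) {\em The space $\hL^{4|6}$ is a smooth Calabi-Yau supermanifold. Equivalence classes of admissible holomorphic $G$-bundles over it correspond one-to-one to gauge classes of solutions of the $\CN=8$ (equivalently, $\CN=6$) super Yang-Mills equations on $U$.}
\end{quote}

The coordinate $\sigma$ cannot be dispensed with. Suppose that the $f_{IJ}$ are functions on the point set $\CL^{4|6}$, which is the literal reading of the definition in \cite{S1}. On the body and for $\lambda_*=\lambda$, they are then annihilated by both vector fields $\lambda^\alpha\dpar_{\alpha\beta}$. So $\psi_I\lambda^\alpha\dpar_{\alpha\beta}\psi_I^{-1}$ is globally defined and linear in $\lambda$. Contracting with $\lambda^\beta$ shows that it equals $\lambda^\alpha(A_{\alpha\beta}+\eps_{\alpha\beta}\Psi)$ for some field $\Psi$. The two operators $\lambda^\alpha(\nabla_{\alpha\beta}+\eps_{\alpha\beta}\Psi)$ commute, which means that $(A,\Psi)$ solves the Bogomolny equations.

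Now put $u=y^{00}$ and consider the non-abelian plane wave
\begin{equation}\label{wave}
A_{00}=y^{01}B~,\quad A_{01}=A_{11}=0~,\quad B=B_0+uB_1~,\quad[B_0,B_1]\neq0~,
\end{equation}
with constant $B_0,B_1$ and all other fields zero. Its only curvature component is proportional to $B$ and is annihilated by $\nabla_{01}$ and $\nabla_{11}$, so it solves the field equations. The Bogomolny equations become
\begin{equation}
\dpar_{11}\Psi=\dpar_{01}\Psi=0~,\qquad\dpar_u\Psi+y^{01}[B,\Psi]=\tfrac12B~.
\end{equation}
They force $\Psi=\mathrm{const}+\frac u2B_0+\frac{u^2}4B_1$ and $[B,\Psi]=0$. But the coefficient of $u^2$ in $[B,\Psi]$ is $-\frac14[B_0,B_1]$. The solution \eqref{wave} therefore does not arise from any such cocycle on $\CL^{4|6}$, even locally.

The bosonic transform of \cite{S1} has a resolved version, too. We use the familiar relation between supersymmetric extensions and thickenings \cite{W78,EL}. Let $\sGL(3)$ act on the index $i$, and put $\kappa=\upsilon-\upsilon_*-(z-z_*)\sigma=-2\eta_*^i\eta_i$. The invariant functions on $\hL^{4|6}$ are the functions of $z,z_*,\upsilon,\upsilon_*,\sigma$ modulo $\kappa^4$, so they define a third-order thickening of its body. The splitting of an invariant cocycle can be made invariant by averaging over $\mathrm{U}(3)$ at each order. Conversely, an invariant connection has invariant local parallel frames. Among the component fields, only $A$ and $\Phi$ are neutral under the centre of $\sGL(3)$. Admissible bundles over the thickening thus correspond to solutions of the Yang-Mills-Higgs equations.

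\medskip

We now come to the Chern-Simons-matter theories, which we define in $\CN=1$ superspace $\FC^{3|2}$, with $\{D_a,D_{a'}\}=2\dpar_{aa'}$. The fields are a covariant spinor derivative $p_a=D_a+\Gamma_a$, where $\Gamma_a$ takes values in $\frg_0$, and two doublets $q_b$ and $r_c$ of bosonic superfields with values in $\frg_1$. If the parity of the generators of $\frg$ is counted, all three doublets are odd. For any two of them, put
\begin{equation}
\langle q,r\rangle_b:=\eps^{cc'}[\{q_b,r_c\},r_{c'}]~,\qquad
W(q,r):=\eps^{bb'}\eps^{cc'}\big(\{q_b,r_c\},\{q_{b'},r_{c'}\}\big)~.
\end{equation}
Then $W(p,q)$ is the kinetic term of $q$, and $\langle p,p\rangle$ is a multiple of the $\CN=1$ field strength. The action is
\begin{multline}\label{act}
S\ =\ \int d^3y\,d^2\theta\,\Big[\tfrac1{12}\big(\mathrm{CS}(\Gamma)+W(q,q)+W(r,r)\big)\\
-\tfrac12\big(W(p,q)+W(q,r)+W(r,p)\big)\Big]~,
\end{multline}
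where the $\CN=1$ Chern-Simons term is normalized to have the variation $4\eps^{aa'}(\langle p,p\rangle_a,\delta\Gamma_{a'})$. Invariance of the bilinear form gives $\delta_qW(q,r)=2\eps^{bb'}(\langle q,r\rangle_b,\delta q_{b'})$, so the field equations are
\begin{equation}\label{eom}
\begin{aligned}
\langle p,p\rangle&=3\langle p,q\rangle+3\langle p,r\rangle~,\\
\langle q,q\rangle&=3\langle q,r\rangle+3\langle q,p\rangle~,\\
\langle r,r\rangle&=3\langle r,p\rangle+3\langle r,q\rangle~.
\end{aligned}
\end{equation}
We confirm below that this is the $\CN=5$ theory of \cite{H1,H2}. The derivative $p$ enters \eqref{eom} on the same footing as the matter fields, and this points to the right twistor space.

Let $\FC^6=S_1\oplus S_2\oplus S_3$ be a sum of three symplectic planes. Choose symplectic bases $e_{i,0},e_{i,1}$ and put $\omega_i=e_{i,0}\wedge e_{i,1}$. The space $V\cong\FC^{14}$ of primitive trivectors consists of the elements
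\begin{equation}
v\ =\ t^{abc}\,e_{1,a}\wedge e_{2,b}\wedge e_{3,c}+\sum_{i\bmod3}\xi_i^a\,e_{i,a}\wedge(\omega_{i+1}-\omega_{i+2})~.
\end{equation}
Let $X=LG(3,6)\subset\mathbb{P}V$ be the manifold of Lagrangian three-planes, $\CC\subset V$ the cone over it, and $R=\bigoplus_kR_k$ the coordinate ring of $\CC$. We need the following standard facts. The manifold $X$ has dimension six, $K_X=\CO(-4)$ and $H^1(X,\CO)=0$. As for every highest weight orbit, $R_k=H^0(X,\CO(k))$ is irreducible, and $R$ is Cohen-Macaulay and Koszul \cite{Ram}. Weyl's formula gives $\dim R_k=(k+1)(k+2)^2(k+3)(2k+3)(2k+5)/180$, or
\begin{equation}\label{hilb}
\sum_k x^k\dim R_k\ =\ \frac{1+7x+7x^2+x^3}{(1-x)^7}~.
\end{equation}

In particular, $\CC$ lies on $105-84=21$ independent quadrics. They are
\begin{equation}\label{quad}
Q_1^{aa'}=\xi_1^a\xi_1^{a'}+\tfrac12\eps_{bb'}\eps_{cc'}t^{abc}t^{a'b'c'}~,\qquad
Q_{12}^{ab}=\xi_1^a\xi_2^b+\eps_{cc'}t^{abc}\xi_3^{c'}
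\end{equation}
and their cyclic permutations. Indeed, a generic Lagrangian plane has the trivector $\bigwedge_i(e_{i,0}+\sum_jM_{ij}e_{j,1})$ with $M$ symmetric. The $t^{abc}$ are then the principal minors of $M$, while $\xi_1=(M_{23},\,M_{11}M_{23}-M_{12}M_{13})$ and cyclically. One finds
\begin{equation}
\begin{aligned}
Q_1^{00}&=M_{23}^2+(M_{22}M_{33}-M_{23}^2)-M_{22}M_{33}=0~,\\
Q_{12}^{00}&=M_{23}M_{13}+(M_{33}M_{12}-M_{13}M_{23})-M_{33}M_{12}=0~.
\end{aligned}
\end{equation}
The other components vanish by $\sSL(2)^3$-covariance. At $t=0$ the quadrics reduce to the 21 quadratic monomials in the $\xi$'s, so they are independent.

Write the $\CN=5$ supertranslation algebra $\frt$ of $\FC^{3|10}$ as
\begin{equation}
\{D_{abc},D_{a'b'c'}\}=\eps_{bb'}\eps_{cc'}\dpar_{aa'}~,\quad\{D_a,D_{a'}\}=2\dpar_{aa'}~,\quad\{D_{abc},D_{a'}\}=0~,
\end{equation}
and define $\rho(v)=t^{abc}D_{abc}+\xi_1^aD_a$. Then $\rho(v)^2=Q_1^{aa'}\dpar_{aa'}$ vanishes on $\CC$. Moreover, $\rho(v)\neq0$ for $0\neq v\in\CC$, because $t=0$ implies $\xi=0$ there. The vector fields $\rho(v)$ thus span an odd line bundle $L\cong\CO(-1)$ of subalgebras, and \eqref{dbl} yields a smooth supermanifold $\CZ^{9|9}$. The bundle $L^*$ has fourteen sections, four more than there are odd directions. These four will supply the matter fields, just as the additional section supplied $\Phi$ in \eqref{ymc}.

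The correct statistics requires a $\mathbb{Z}_2$-projection. Let $\iota$ be the involution acting as $+1$ on $S_1$ and as $-1$ on $S_2\oplus S_3$. It reverses $\xi_2$ and $\xi_3$ and leaves $\rho(v)$ unchanged, so it acts on $\CZ^{9|9}$. Its fixed locus in $X$ is $\CPP^1\times LG(2,4)$, of codimension two. Let $\varpi$ be the automorphism of $G$ which acts as $(-1)^j$ on $\frg_j$. The body of $\CZ^{9|9}$ is $U\times X$, and we use patches $U\times X_I$ with $\iota$-invariant $X_I$. A {\em graded} bundle is given by transition functions with $f_{IJ}\circ\iota=\varpi(f_{IJ})$, and equivalences are subject to the same condition.
\begin{quote}
(B) {\em Equivalence classes of graded admissible holomorphic $G$-bundles over $\CZ^{9|9}$ correspond one-to-one to gauge classes of solutions of the Chern-Simons-matter equations \eqref{eom} on $U$.}
\end{quote}
For $G=\sGL(N_1|N_2)$, these are supervector bundles of rank $N_1|N_2$.

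The proof has three steps. It uses the graded Lie superalgebra $\frL=\frL_1\oplus\frL_2\oplus\cdots$ generated by the odd space $\frL_1=V$, with relations $\{v,v\}=0$ for $v\in\CC$. The analogous algebra for ten-dimensional Yang-Mills theory was studied by Movshev and Schwarz \cite{MS}. The map $\rho$ extends to a homomorphism $\frL\to\frt$. By a {\em realization} of $\frL$ on $\CU$ we mean a homomorphism $l\mapsto\nabla_l=\rho(l)+\CA(l)$, where the $\CA(l)$ are $\frg$-valued superfields with $\CA(\iota l)=\varpi\CA(l)$. Gauge transformations take values in the even subgroup of $G$.

In the first step, we identify graded admissible bundles with gauge classes of realizations. Since $H^0(X,L^*)=V^*$, the connection in (W) is linear in $v\in V$. Flatness means $\nabla_v^2=0$ on $\CC$, and these are the relations of $\frL$. It remains to follow the grading. Given a graded cocycle, normalize its splitting by $\psi_I=1$ on $\CU\times\{s\}$, for one patch $I$ and one fixed point $s\in X_I$ of $\iota$. Then $\varpi(\psi_J\circ\iota)$ is a splitting with the same normalization, so it equals $\psi_J$. This gives $\CA(\iota v)=\varpi\CA(v)$.

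Conversely, write $\rho(v)=\rho^mD_m$, $m=1,\ldots,10$, with $D_m\theta^{m'}=\delta_m^{m'}$. The invariant patches $\rho^m\neq0$ cover $X$. On them, the functions
\begin{equation}\label{psi}
\psi_m\ =\ 1-\frac{\theta^m}{\rho^m}\,\CA(v)\qquad\mbox{(no sum)}
\end{equation}
satisfy $\nabla_v\psi_m=(\theta^m/\rho^m)\nabla_v^2=0$. Hence $\psi_m^{-1}\psi_{m'}$ is a graded cocycle which reproduces $\CA$. Finally, for two graded splittings, an equivalence $h_I$ of the cocycles and the corresponding gauge transformation $g$ are related by $\psi'_I=g\psi_Ih_I$. So $h_I$ is graded exactly when $\varpi(g)=g$.

In the second step, we remove odd coordinates. Let $V'\subset V$ be a subspace containing the kernel of $\rho|_V$, and put $\frL'=V'\oplus\frL_2\oplus\frL_3\oplus\cdots$. Let $\CU'$ be the intersection of $\CU$ with the subgroup whose algebra is $\rho(\frL')$. Realizations of $\frL'$ on $\CU'$ are defined as before.
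\begin{quote}
(R) {\em Restriction is a bijection from gauge classes of realizations of $\frL$ on $\CU$ to gauge classes of realizations of $\frL'$ on $\CU'$.}
\end{quote}
Choose $\iota$-invariant vectors $T_m$ forming a basis of a complement of $V'$. Let $l^m$ be the $T_m$-component of $l\in\frL$. Introduce odd variables $\vt^m$ with derivatives $\dpar_m$, and put $\gamma=\exp(\vt^mT_m)$ in the enveloping algebra. Define
\begin{equation}\label{hat}
c_l:=\gamma\,l\,\gamma^{-1}-l^m(\dpar_m\gamma)\gamma^{-1}~,\qquad\hat l:=l^m\dpar_m+c_l~,\qquad\mbox{so that}\quad\hat l\,\gamma=\gamma\,l~.
\end{equation}
Modulo terms of degree at least two in $\frL$, we have $c_l=l-l^mT_m$. Thus $c_l$ is a polynomial in $\vt$ with coefficients in $\frL'$. For $l_3=[l_1,l_2\}$, both $[\hat l_1,\hat l_2\}$ and $\hat l_3$ are such polynomials. By \eqref{hat} they agree on the invertible element $\gamma$, so they are equal and $l\mapsto\hat l$ is a homomorphism.

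Identify a superfield $f$ on $\CU$ with its Taylor expansion $(e^{\vt^m\rho(T_m)}f)|_{\CU'}$. By \eqref{hat}, $\rho(l)$ then becomes $l^m\dpar_m+\rho(c_l)$. Given a realization $\nabla'$ of $\frL'$, the operators $\nabla_l=l^m\dpar_m+\nabla'_{c_l}$ therefore form a realization of $\frL$. It restricts to $\nabla'$, since $c_l|_{\vt=0}=l$ for $l\in\frL'$. This proves surjectivity.

For injectivity we use the recursion of \cite{HHLS,HS}. We have $\vt^m\rho(T_m)=\vt^m\dpar_m=:E$. The gauge $\vt^m\CA(T_m)=0$ can be reached order by order in $\vt$, by a transformation equal to one on $\CU'$. In this gauge $\vt^m\nabla_{T_m}=E$, and commuting this identity with $\nabla_l$ gives
\begin{equation}
E\,\CA(l)+l^m\CA(T_m)\ =\ \vt^m\CA([T_m,l\})~.
\end{equation}
As $E$ counts the degree in $\vt$, this determines every $\CA(l)$ from the restricted realization. Gauge transformations on $\CU'$ extend to $\CU$, and (R) follows.

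In the third step, we take $V'=\{t=0\}$, so that $\CU'$ is $\CN=1$ superspace. We show that $\frL'$ has six generators whose defining relations are \eqref{eom}. Write $v=t^{abc}T_{abc}+\xi_1^ap_a+\xi_2^bq_b+\xi_3^cr_c$, where $p,q,r$ now denote elements of $\frL_1$. The $\frL_2$-valued quadratic form $\{v,v\}$ vanishes on $\CC$, so it is a combination of the quadrics \eqref{quad}. The coefficients can be read off at $t=0$:
\begin{equation}
\tfrac12\{v,v\}\ =\ \tfrac12\{p_a,p_{a'}\}\,Q_1^{aa'}+\{p_a,q_b\}\,Q_{12}^{ab}+\mbox{cyclic}~.
\end{equation}
Comparing the remaining terms, we obtain
\begin{equation}\label{con}
\begin{gathered}
2\{T_{abc},T_{a'b'c'}\}=\eps_{bb'}\eps_{cc'}\{p_a,p_{a'}\}+\eps_{aa'}\eps_{cc'}\{q_b,q_{b'}\}+\eps_{aa'}\eps_{bb'}\{r_c,r_{c'}\}~,\\
\{T_{abc},p_{a'}\}=\eps_{aa'}\{q_b,r_c\}~,\qquad\{T_{abc},q_{b'}\}=\eps_{bb'}\{p_a,r_c\}~,\\
\{T_{abc},r_{c'}\}=\eps_{cc'}\{p_a,q_b\}~.
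\end{gathered}
\end{equation}
In a realization, these are the $\CN=5$ superspace constraints. They imply
\begin{equation}
[T_{abc},\{T_{a'b'c'},p_d\}]=\eps_{a'd}\big(\eps_{bb'}[\{p_a,r_c\},r_{c'}]+\eps_{cc'}[\{p_a,q_b\},q_{b'}]\big)~.
\end{equation}
Insert this into the Jacobi identity $[\{T,T'\},p]=[T,\{T',p\}]+[T',\{T,p\}]$ and contract with $\frac12\eps^{bb'}\eps^{cc'}$. The result is
\begin{equation}
[\{p_a,p_{a'}\},p_d]=\eps_{a'd}\,j_a+\eps_{ad}\,j_{a'}~,\qquad j:=\langle p,q\rangle+\langle p,r\rangle~.
\end{equation}
A further contraction with $\eps^{a'd}$ gives $\langle p,p\rangle=3j$. By cyclic symmetry, all six relations \eqref{eom} hold in $\frL'$. They are linearly independent in the free Lie superalgebra on $p,q,r$, as one sees from their left-hand sides; for instance, $\langle p,p\rangle_0=\frac32[\{p_0,p_0\},p_1]$.

To exclude further generators and relations, we adapt a homological argument from \cite{MS,GKR}. Minimal generators and relations of a positively graded Lie superalgebra are counted by its homology groups $H_1$ and $H_2$. The enveloping algebra $\mathrm{U}\frL$ is the quadratic dual of $R$. Since $R$ is Koszul, the modules $\mathrm{U}\frL\otimes R_k^*$ form a free resolution of $\FC$, and they are also free over $\mathrm{U}\frL'$. For any subspace $V'$, the homology of $\frL'$ is thus computed by $\Lambda^\bullet(V/V')\otimes R_k^*$. This is dual to the Koszul complex of $R$ with respect to the linear forms vanishing on $V'$. If $P$ is the polynomial ring in these forms, we find in each degree $w$
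\begin{equation}\label{tor}
H_k(\frL')_w^*\ \cong\ \mathrm{Tor}^P_{w-k}(R,\FC)_w~.
\end{equation}

In the present case, $P=\FC[t]$ has eight variables, and $R/(t)=\FC\oplus\FC^6$ by \eqref{quad}. So $R$ is a finite $P$-module, with one generator in degree zero and six in degree one. It is Cohen-Macaulay of dimension seven. By the Auslander-Buchsbaum formula, its minimal free resolution is $0\to F_1\to F_0\to R\to0$. Multiplying \eqref{hilb} by $(1-x)^8$ gives
\begin{equation}
(1+7x+7x^2+x^3)(1-x)\ =\ (1+6x)-(6x^3+x^4)~,
\end{equation}
so $F_1$ has six generators in degree three and one in degree four. By \eqref{tor}, $H_1(\frL')$ is six-dimensional and lies in degree one, while $H_2(\frL')$ is six-dimensional and lies in degree three. Hence $p,q,r$ generate $\frL'$, and \eqref{eom} is a complete set of relations. A realization of $\frL'$ is therefore the same as a solution of \eqref{eom}, the grading condition placing $\Gamma$ in $\frg_0$ and $q,r$ in $\frg_1$. This completes the proof of (B).

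\medskip

We can now identify the theory. The centralizer $\sSL(2)\times\sSp(4)$ of $\iota$ in $\sSp(6)$ acts on the whole construction, with $V=(\mathbf2,\mathbf5)\oplus(\mathbf1,\mathbf4)$, and so do the ten supersymmetries. By (B), the equations \eqref{eom} have $\CN=5$ supersymmetry and R-symmetry $\sSp(4)$.

Put $q=(h+\tilde h)/\sqrt2$ and $r=(h-\tilde h)/\sqrt2$, as well as $\mu_{bc}=\{h_b,h_c\}$ and $\tilde\mu_{bc}=\{\tilde h_b,\tilde h_c\}$. Let $\mu_+$ and $\mu_-$ be the symmetric and antisymmetric parts of $\{h_b,\tilde h_c\}$, and let a dot denote the contraction used in $W$. The quartic terms in \eqref{act} become
\begin{equation}
-\tfrac1{12}(\mu\cdot\mu+\tilde\mu\cdot\tilde\mu)+\tfrac13\mu\cdot\tilde\mu+\tfrac16(\mu_+\cdot\mu_+-3\mu_-\cdot\mu_-)~.
\end{equation}
The last bracket equals $\mu\cdot\tilde\mu$ by the Jacobi identity. The sum is thus proportional to $\mu\cdot\mu+\tilde\mu\cdot\tilde\mu-6\mu\cdot\tilde\mu$. This is the superpotential (2.26), (2.27) of \cite{H1} for a hypermultiplet and a twisted hypermultiplet, both in $\frg_1$. Its overall coefficient is fixed uniquely there by the R-symmetry which rotates the two scalar doublets separately, and this symmetry is contained in our $\sSp(4)$. So \eqref{act} is the complexified $\CN=5$ theory of \cite{H2}. The known theories with $\CN=6$ and $\CN=8$ are special cases \cite{H2,MFM}: $\frg=\mathfrak{gl}(N_1|N_2)$ gives the ABJ(M) models, and $\frg=\mathfrak{psl}(2|2)$ gives the BLG model.

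The constraints \eqref{con} also have a meaning in terms of light rays. For $0\neq\zeta\in\FC^6$, consider the vectors $v\in V$ with $\zeta\wedge v=0$. For $\zeta=e_{1,0}$, they are spanned by $T_{0bc}$ and $p_0$, which generate a subalgebra of dimension $1|5$ with nondegenerate bracket. By $\sSp(6)$-covariance the same holds for all $\zeta$, with even generator $\zeta^2\in\mathrm{Sym}^2\FC^6\cong\frL_2$. If the $S_1$-component $\ell$ of $\zeta$ is nonzero, $\rho$ maps this subalgebra isomorphically onto the tangent space of a null superline with direction $\ell^a\ell^{a'}\dpar_{aa'}$. Every Lagrangian plane contains such a $\zeta$. The M2-brane equations are therefore equivalent to integrability along these null superlines, as are the Yang-Mills equations in \cite{W78}.

\medskip

It remains to find an action on twistor space. For $\CZ^{9|9}$, the bundle \eqref{ber} is $\CO(-3)$, so this space is not Calabi-Yau. However, (R) allows us to discard supersymmetries without changing the solution space. Let $V'\subset V$ be the common kernel of three generic combinations of the forms $\rho^m$. These forms have no common zero on $X$. By Bertini's theorem and adjunction, $X'=X\cap\mathbb{P}V'$ is a smooth threefold with $K_{X'}=\CO(-1)$. It is a Fano threefold of genus nine \cite{Mukai}.

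Because $R$ is Cohen-Macaulay, the three forms are a regular sequence, and the quotient ring $R'$ is Cohen-Macaulay of dimension four. Hence $R'_k=H^0(X',\CO(k))$ and $H^1(X',\CO)=0$. The right-hand side of \eqref{tor} is now $R'_k$ for $w=k$ and zero otherwise. So $\frL'$ is generated by $V'$, with $\dim R'_2$ quadratic relations and no others. The relations $\{v,v\}=0$ for $v\in\CC\cap V'$ span a space of exactly this dimension, and they are thus complete. The fixed locus of $\iota$ meets $X'$ in a curve, so the first step of the proof of (B) applies to $X'$ and $\CU'\subset\FC^{3|7}$. It yields a supermanifold $\CZ^{6|6}$, which is Calabi-Yau by \eqref{ber}. By (R), its graded admissible bundles describe the same solutions as those over $\CZ^{9|9}$.

The same argument covers Yang-Mills theory. Take $V=\FC^{16}$ and $\iota=1$, and let $X$ be the manifold of projective pure spinors in ten dimensions. This is a highest weight orbit of dimension ten with $K_X=\CO(-8)$. Let $\rho$ identify $V$ with the odd vector fields in the algebra of $\FC^{3|16}$. Realizations of $\frL$ are then the dimensionally reduced solutions of the ten-dimensional superspace constraints \cite{W86}, which are equivalent to the field equations \cite{HS}. Seven generic linear forms cut out a Fano threefold $X'$ of genus seven, again with $K_{X'}=\CO(-1)$. With $\CU'\subset\FC^{3|9}$, we obtain a Calabi-Yau supermanifold $\CZ^{6|8}$.

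In both cases, let $\Omega_{X'}$ be a nowhere vanishing section of $K_{X'}\otimes\CO(1)$, and let $n=7$ or $9$ be the number of odd coordinates. Put $\tau=\bar\rho_m\theta^m/\bar\rho_{m'}\rho^{m'}$, so that $\rho(v)\tau=1$. Let $\CB$ be a $\frg$-valued $(0,1)$-form on $X'$, depending on $(y,\theta)$ and satisfying $\rho(v)\CB=0$ and $\iota^*\CB=\varpi\CB$. Define
\begin{equation}\label{hcs}
S_{\rm hCS}\ =\ \int_{\FR^3}d^3y\int d^n\theta\int_{X'}\tau\,\Omega_{X'}\wedge\big(\CB,\ \dparb\CB+\tfrac13[\CB,\CB]\big)~.
\end{equation}
As in harmonic superspace \cite{GIKOS}, $\dparb$ acts along the compact directions only. Spacetime derivatives enter through the condition $\rho(v)\CB=0$.
\begin{quote}
(C) {\em The action \eqref{hcs} is invariant under $n$ supersymmetries off shell, and its field equation is $\dparb\CB+\frac12[\CB,\CB]=0$. Up to gauge transformations, the admissible solutions which are holomorphic in $y\in U$ correspond one-to-one to solutions of the Chern-Simons-matter theory for $\CZ^{6|6}$, and of $\CN=8$ super Yang-Mills theory for $\CZ^{6|8}$.}
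\end{quote}
To prove this, note that any superfield $\chi$ with $\rho(v)\chi=0$ is the total derivative $\rho(v)(\tau\chi)$. The integral of $\tau f$ over superspace, for $\rho(v)f=0$, is therefore unchanged if such a $\chi$ is added to $\tau$. Both $\dparb\tau$ and the supersymmetry variations of $\tau$ are annihilated by $\rho(v)$. Hence \eqref{hcs} is supersymmetric, and $\dparb$ may be integrated by parts.

Superfields annihilated by $\rho(v)$ can be prescribed freely on the slice $\tau=0$, so the integral pairs them nondegenerately. The grading does not spoil this, because $\tau\,\Omega_{X'}$ is $\iota$-invariant. Indeed, it can change at most by a sign, and at a fixed point $\iota$ acts trivially on $\CO(1)$ and with determinant $(-1)^2$ on the tangent space. The field equation follows. It states that $\dparb+\CB$ is a graded holomorphic structure, and the correspondences just established complete the proof. Explicitly, the solution belonging to a realization is $\CB=\psi^{-1}\dparb\psi$ with $\psi=1-\tau\CA(v)$, as in \eqref{psi}. For Yang-Mills theory, the number nine agrees with the number of off-shell supersymmetries obtained by Berkovits \cite{Ber}.

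\medskip

To conclude, maximally supersymmetric Yang-Mills theory in three dimensions and the $\CN\geq5$ Chern-Simons-matter theories all have smooth Calabi-Yau twistor spaces, and their solutions are holomorphic bundles over them. Our results are classical and concern complexified fields. In particular, (C) identifies solution spaces, and we have not compared the quantum theories. The choice of $V'$ also hides Lorentz and R-symmetry in \eqref{hcs}. The mirror conjecture of \cite{S1} remains open, but it can now be posed for the smooth space $\hL^{4|6}$. It would also be interesting to construct the closed string sector of the B-model on these spaces and to relate it to the twistor string of \cite{ER}.

\end{document}
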